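\documentclass[aps,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{String Ball Production up to the Correspondence Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Between the energies $M_s/g_s$ and $M_s/g_s^2$, unitarity limits the production of highly excited strings, or ``string balls''. This production has been estimated by replacing the opacity of the colliding strings, which is an operator, by its mean. We find the exact high-energy distribution of this operator, summed over all genera in the leading eikonal approximation. It fixes the radius of the absorbing disc with an error that vanishes in string units. The multiplicity of string balls is not Poissonian: at the rim of the disc it has a power tail, and its variance diverges at the string/black hole correspondence point. The disc is also far less black than its mean opacity suggests. Two strings cross head-on without forming a string ball with probability about $\exp[-2\ln(\alpha's)\ln(g_s^2\alpha's)]$, because one of them can open into a ring.
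\end{abstract}

\maketitle

{\bf Introduction:} In weakly coupled string theory a collision must reach the correspondence point $\sqrt s\sim M_s/g_s^2$ \cite{hp} before its Schwarzschild radius exceeds the string length $l_s=1/M_s$. At lower energies it makes highly excited strings instead of black holes. Dimopoulos and Emparan \cite{de} computed the tree-level cross section for these string balls, which grows like $g_s^2s$. They argued from unitarity that the growth stops at $M_s/g_s$, and assigned a constant cross section of order $l_s^2$ to the window
\begin{equation}\label{window}
M_s/g_s<\sqrt s\le M_s/g_s^2 .
\end{equation}

In this window every genus contributes. The one-loop amplitude is now known in detail \cite{loop}, but the sum over genera still rests on the eikonal operator of Amati, Ciafaloni and Veneziano (ACV) \cite{acv}, which Veneziano completed to a unitary S-matrix \cite{ven}. The operator depends on the shapes of both strings. This dependence has been used to study tidal excitations \cite{acv,rev} and tree-level absorption by branes \cite{ddrv}. In the unitarized production of strings, however, the operator has been replaced by its mean \cite{ven,abv,rev}. One then finds a Poisson distribution of produced strings and a black disc of logarithmically growing radius. The probability of crossing this disc is $\exp(-g_s^2\alpha's)$, up to logarithms in the exponent.

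No small parameter justifies the replacement. At the rim of the disc the mean opacity changes by a factor $e$ over a distance of order $l_s$, and zero-point motion displaces the strings by at least this much. Here we keep the operator. We show that it becomes a product of two Gaussian multiplicative chaoses, Eq.~(\ref{law}). From this we obtain the multiplicity distribution (\ref{pk}) and the cross section (\ref{radius}). We also find the transparency of the disc, Eq.~(\ref{transp}). The leading eikonal S-matrix is our one physical input, and the results are asymptotically exact consequences of it.

{\bf The Eikonal Operator:} Set $\alpha'=l_s^2=1$. Consider two massless closed superstrings, with $d\ge3$ large transverse dimensions ($d=n+2$ for $n$ large extra dimensions). In the Regge limit the absorptive part of the Virasoro--Shapiro amplitude is \cite{acv,ven}
\begin{equation}\label{tree}
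\frac{{\rm Im}\,{\cal A}(s,-q^2)}{s}=\sigma_0\,\frac{e^{-Yq^2/2}}{\Gamma(1-q^2/4)^2},
\qquad Y=\ln\frac s4,\qquad \sigma_0=2\pi^2G_Ds\equiv e^{L}.
\end{equation}
Here $G_D\propto g_s^2$ is Newton's constant and $\sigma_0$ is the tree-level cross section. If $\sqrt s\sim M_sg_s^{-a}$ and $g_s\to0$, then
\begin{equation}
Y\to\infty,\qquad L/Y\to\theta=1-1/a .
\end{equation}
We always work in this limit. The window (\ref{window}) is $0<\theta\le1/2$, and our derivations hold for $0<\theta<1$. The letters $C$ and $c$ denote positive constants independent of $Y$.

The ACV operator $\hat\delta$ is the tree-level phase shift between a point of one string and a point of the other, normal ordered and averaged over both points. Its imaginary part is the opacity,
\begin{equation}\label{op}
\Omega(b)\equiv4\,{\rm Im}\,\hat\delta=\int\!\frac{d^dq}{(2\pi)^d}\,\frac{{\rm Im}\,{\cal A}}{s}
\int\!\frac{d\varphi\,d\varphi'}{(2\pi)^2}:e^{iq\cdot(b+X_1(\varphi)-X_2(\varphi'))}:\,.
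\end{equation}
The string positions $X_1,X_2$ are taken at equal times, so they all commute. The S-matrix of \cite{ven}, which encodes the cutting rules of \cite{agk}, is
$S=e^{2i\hat\delta}e^{i\sqrt\Omega\,{\cal C}^\dagger}e^{i\sqrt\Omega\,{\cal C}}$.
The operator ${\cal C}^\dagger$ creates a cut Reggeon, that is, an excited closed string in the $s$-channel. We call each of these a string ball.

The amplitude for $k$ string balls is $e^{2i\hat\delta}(i\sqrt\Omega)^k/\sqrt{k!}$. Squaring it and summing over the final states of the projectiles gives
\begin{equation}\label{P}
P_k(b)=\Big\langle \frac{\Omega^k}{k!}\,e^{-\Omega}\Big\rangle,\qquad
\sigma_{SB}=\int d^db\,[1-P_0(b)] .
\end{equation}
The real part of $\hat\delta$, which produces the deflection and the tidal excitations, has cancelled exactly. What remains is an average over frozen configurations, as in the Good--Walker picture of diffraction \cite{gw}. In the incoming state,
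\begin{equation}
X_i(\varphi)=\sum_{j=1}^{N_i}\frac{a_{ij}\cos j\varphi+\tilde a_{ij}\sin j\varphi}{\sqrt j},
\end{equation}
where the components of the vectors $a_{ij},\tilde a_{ij}$ are independent unit Gaussians. We collect them in one vector $\omega$ and write $X_\omega=X_1(\varphi)-X_2(\varphi')$. Each component of $X_i$ has variance $V_i=\sum_{j\le N_i}1/j$, and we put $V=V_1+V_2$.

Equation (\ref{op}) needs a regulator, for two reasons. A collision resolves only the modes with $N_1N_2\lesssim s$ \cite{suss}, and the Regge form factor in (\ref{tree}) fails at very large $q$. We therefore keep $N_i$ finite, and replace $\Gamma(1-q^2/4)^{-2}$ by Gauss's product
\[
f_m(q^2)=m^{q^2/2}\prod_{j=1}^m(1-q^2/4j)^2 ,
\]
which tends to it uniformly on compact sets. With the torus $T$ of points $(\varphi,\varphi')$ given unit area, we have
\begin{equation}\label{F}
\Omega(b)=\int_TF(b+X_\omega),\qquad
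F(x)=e^L\!\int\!\frac{d^dq}{(2\pi)^d}\,f_m(q^2)\,e^{-(Y-V)q^2/2+iq\cdot x}.
\end{equation}
We let $N_1,N_2,m\to\infty$ in any way such that $V\le(1-\epsilon)Y$, for some fixed $\epsilon>0$, and $\ln m=o(Y)$. None of our results depends on these choices.

The regulated opacity is positive, as unitarity requires. Indeed, $(1-q^2/4j)e^{-dq^2/8j}$ is the Fourier transform of the probability density proportional to $x^2e^{-2jx^2/d}$. Convolving $2m$ such densities into a probability measure $\rho$, we get
\begin{equation}\label{pos}
F(x)=e^L\!\int\!\rho(dz)\,{\cal N}_v(x-z),\qquad v=Y-V-O(\ln m)\ge\epsilon Y/2,
\end{equation}
where ${\cal N}_v$ is the normalized Gaussian of variance $v$.

{\bf The Opacity of Two Strings:} For one string and a complex vector $\zeta$, define
\begin{equation}
\mu^\zeta(d\varphi)=e^{\zeta\cdot X_i(\varphi)-V_i\zeta^2/2}\,\frac{d\varphi}{2\pi},
\end{equation}
and let $W_N(\zeta)$ be its total mass with $N$ modes. The covariance of $X_i$ tends to $-\ln|e^{i\varphi}-e^{i\varphi'}|$. So for a real vector $\beta$, the measure $\mu^\beta$ is a Gaussian multiplicative chaos on the circle. We use three known theorems about it, valid for $\vartheta\equiv\beta^2/2<1$.

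(i) As $N\to\infty$, the mass of any arc is a martingale that converges in $L^1$ \cite{gmc}. We call the limiting total mass $W(\beta)$.

(ii) For $1<p<1/\vartheta$, the limiting mass of an arc $J$ obeys $\langle\mu^\beta(J)^p\rangle\le C|J|^{p-\vartheta p(p-1)}$ \cite{gmc}.

(iii) $W(\beta)$ has the law of ${\cal E}^{-\vartheta}/\Gamma(1-\vartheta)$, where ${\cal E}$ is exponentially distributed with mean one. This was conjectured by Fyodorov and Bouchaud \cite{fb} and proved by Remy \cite{remy}.

We need (i) and (ii) uniformly. Truncating the modes is a conditional expectation. So is shortening $\beta$, because for $\beta_\perp$ orthogonal to $\beta$, averaging $\mu^{\beta+\beta_\perp}$ over $\beta_\perp\cdot X_i$ gives $\mu^\beta$. By Jensen's inequality and rotational invariance, (ii) then holds uniformly in $N$. Both (ii) and the convergence in (i) are also uniform for $\vartheta\le\vartheta_*<1$. Each $W_N$ is continuous in $\beta$, so $W_N(\beta_N)\to W(\beta)$ in $L^1$ whenever $\beta_N\to\beta$.

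Now put $\beta=b/Y$, which we keep bounded, and shift the contour in (\ref{F}) to $q=i\beta+y/\sqrt Y$. With $\zeta=\beta-iy/\sqrt Y$,
\begin{equation}\label{shift}
F(b+x)=\frac{e^{L-b^2/2Y}}{(2\pi Y)^{d/2}}\int d^dy\;{\cal N}_1(y)\,f_m(-\zeta^2)\,e^{-\zeta\cdot x-V\zeta^2/2}.
\end{equation}
The last factor has modulus at most $e^{(1-\epsilon)y^2/2}\,e^{-\beta\cdot x-V\beta^2/2}$. For $|y|\le\sqrt Y$ the function $f_m$ is bounded. For larger $|y|$ we use $|f_m(q^2)|\le e^{C|q^2|\ln m}$ and $\ln m=o(Y)$. In both cases $|f_m|\le Ce^{\epsilon y^2/4}$, so the integrand is dominated by $Ce^{-\epsilon y^2/4}e^{-\beta\cdot x-V\beta^2/2}$.

Setting $x=X_\omega$ and averaging recovers the known mean opacity,
\begin{equation}\label{mean}
\bar\Omega(b)\equiv\langle\Omega(b)\rangle=\frac{e^{L-b^2/2Y}}{(2\pi Y)^{d/2}}\,\frac{1+o(1)}{\Gamma(1+\beta^2/4)^2}.
\end{equation}
Without averaging, the same estimate gives the pointwise bound
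\begin{equation}\label{point}
F(b+x)\le C\,\bar\Omega(b)\,e^{-\beta\cdot x-V\beta^2/2}.
\end{equation}
Thus the measure $F(b+X_\omega)$ on $T$ is at most $C\bar\Omega\,\mu_1\otimes\mu_2$, where $\mu_1=\mu^{-\beta}$ lives on the first string and $\mu_2=\mu^{\beta}$ on the second.

Integrating (\ref{shift}) over $T$ turns the last factor into $W_{N_1}(-\zeta)W_{N_2}(\zeta)$. The imaginary part of $\zeta$ is small, but the phase that it produces is of order $\sqrt{V/Y}$, which need not be. To show that it drops out, fix $y$ and consider
\[
G(u)=W_{N}\big(\beta+uy/\sqrt Y\big).
\]
This is an entire function of $u$ with values in $L^1$, and $\langle|G(u)|\rangle\le e^{({\rm Im}\,u)^2y^2/2}$ for all $Y$. For real $u$ we have just seen that it converges to the constant $W(\beta)$. By Vitali's theorem, which holds for functions with values in a Banach space \cite{hille}, it converges to $W(\beta)$ for every $u$, and in particular for $u=-i$.

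The two strings are independent, so dominated convergence in $y$ gives our basic result. If $b^2/2Y^2\to\vartheta<1$, then $\Omega/\bar\Omega$ converges in $L^1$ to the product of the two chaos masses. By (iii), its limiting law is
\begin{equation}\label{law}
\frac{\Omega(b)}{\bar\Omega(b)}\;\longrightarrow\;Z_\vartheta=\frac{({\cal E}_1{\cal E}_2)^{-\vartheta}}{\Gamma(1-\vartheta)^2},
\end{equation}
with ${\cal E}_1,{\cal E}_2$ independent exponential variables. The Poisson approximation amounts to $Z=1$. In law this is correct only for $b\ll Y$, a vanishing fraction of the disc.

{\bf Rare Configurations:} The disc has radius of order $Y$. To locate its rim precisely we must therefore also bound the small probability that the opacity is low in the interior. We do this by combining convexity with Gaussian concentration, a method that we borrow from disordered systems \cite{tal}.

Let $b'^2\le2\vartheta_*Y^2$ with $\vartheta_*<1$, and let $\bar\Omega(b')\ge1$. Take any region $B\subset T$ of area at least $A>0$. We will construct a set ${\cal G}$ of configurations, of probability at least $c_A$, and for each $\omega\in{\cal G}$ a probability measure $\nu$ on $B$, with two properties. First, writing $\|h\|^2=\int|h|^2d\nu$, every deformation $h(\varphi,\varphi')$ obeys
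\begin{equation}\label{stab}
\ln\int_BF(b'+X_\omega+h)\ \ge\ \ln\bar\Omega(b')-C_A-C\big(\|h\|+\|h\|^2/Y\big).
\end{equation}
Second, for some $\delta>0$ and any vector $\eta$ that contains only modes $j\ge j_0$,
\begin{equation}\label{high}
\|X_\eta\|\le C_A\,j_0^{-\delta/2}\,|\eta| .
\end{equation}
The constants $c_A,C_A$ do not depend on $B$, $b'$ or $j_0$. The constant $C$ in (\ref{stab}) depends only on $\epsilon$.

To construct ${\cal G}$, take $\mu_1,\mu_2$ at $\beta=b'/Y$, and define the energy of a measure on the circle by
\[
I(\mu)^2=\iint|e^{i\varphi}-e^{i\varphi'}|^{-2\delta}\,\mu(d\varphi)\,\mu(d\varphi').
\]
Sorting pairs of points by distance gives $I^2\le C\sum_{l\ge0}4^{l\delta}\sum_J\mu(J)^2$, where $J$ runs over $2^l$ equal arcs. Choose $1<p<\min(2,1/\vartheta_*)$. Since $x^{p/2}$ is subadditive, (ii) gives
\[
\langle I(\mu_i)^p\rangle\le C\sum_{l\ge0}2^{\,l[p\delta-(p-1)(1-p\vartheta_*)]},
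\]
which is finite for small $\delta$.

Next, $\Omega_B=\int_BF(b'+X_\omega)$ has mean at least $A\bar\Omega$. By (\ref{point}) and (ii), its $p$-th moment is at most $C\bar\Omega^p$. H\"older's inequality then shows that $\Omega_B\ge A\bar\Omega/2$ with some probability $2c_A>0$. We let ${\cal G}$ be the event that this happens and that both $I(\mu_i)\le C_A$. For large $C_A$, Markov's inequality leaves ${\cal G}$ with probability at least $c_A$. We take $\nu=F(b'+X_\omega)/\Omega_B$ on $B$.

To prove (\ref{stab}), use (\ref{pos}) to extend $\nu$ to a measure on $(\varphi,\varphi',z)$, with density $e^L{\cal N}_v(U)/\Omega_B$, where $U=b'+X_\omega-z$. Jensen's inequality gives
\[
\int_BF(b'+X_\omega+h)=\Omega_B\int e^{-U\cdot h/v-h^2/2v}\,d\nu
\ \ge\ \Omega_B\,e^{-\|U\|\|h\|/v-\|h\|^2/2v}.
\]
It also gives, for large $Y$,
\[
e^{\|U\|^2/2v}\le\int e^{U^2/2v}\,d\nu\le\frac{e^L}{(2\pi v)^{d/2}\,\Omega_B}\le e^L .
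\]
Hence $\|U\|/v\le\sqrt{2L/v}\le2/\sqrt\epsilon$, and (\ref{stab}) follows.

To prove (\ref{high}), note that on ${\cal G}$ we have $\nu\le C_A\,\mu_1\otimes\mu_2$, and that the total mass of $\mu_i$ is at most $CI(\mu_i)$. So it suffices to bound, for one string and one Cartesian direction, the $\mu_i$-integral of the squared displacement. This is a quadratic form in $\eta$, and its largest eigenvalue is at most its Hilbert--Schmidt norm,
\[
\Big[\iint\Big(\sum_{j=j_0}^{N_i}\frac{\cos j(\varphi-\varphi')}{j}\Big)^2\mu_i(d\varphi)\,\mu_i(d\varphi')\Big]^{1/2}.
\]
Let $\Delta=|e^{i\varphi}-e^{i\varphi'}|$. Bounding the terms with $j<1/\Delta$ by $1/j$, and summing the rest by parts, shows that the sum has modulus at most $C(j_0\Delta)^{-\delta}$. The norm is therefore at most $Cj_0^{-\delta}I(\mu_i)$, which proves (\ref{high}).

We combine these bounds with the Gaussian concentration inequality \cite{ledoux}, valid in any dimension:
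\begin{equation}\label{conc}
{\rm Prob}\,[\,{\rm dist}(\omega,{\cal G})>r\,]\le e^{-r^2/4}/\,{\rm Prob}({\cal G}).
\end{equation}
Take $B=T$, $b'=b$, $j_0=1$ and $r\le Y$. Except with probability $Ce^{-r^2/4}$, a configuration differs from one in ${\cal G}$ by a vector $\eta$ of length at most $r$. Applying (\ref{stab}) to $h=X_\eta$ then gives $\ln\Omega\ge\ln\bar\Omega-C(1+r)$. Choosing $r$ to be a small multiple of $\ln\bar\Omega$, we find
\begin{equation}\label{inner}
\big\langle e^{-\Omega/2}\big\rangle\le C\exp\big(-c\ln^2\bar\Omega\big)\qquad\text{for }\bar\Omega\ge1 .
\end{equation}

{\bf String Ball Production:} We can now compute the cross sections. Define
\begin{equation}
b_0^2=2Y\Big[L-\frac d2\ln(2\pi Y)-2\ln\Gamma(1+\theta/2)\Big],\qquad \kappa=\sqrt{2\theta},
\end{equation}
so that $b_0/Y\to\kappa$. At $|b|=b_0+x/\kappa$, Eq.~(\ref{mean}) gives $\bar\Omega\to e^{-x}$, and (\ref{law}) applies with $\vartheta=\theta$. The product ${\cal E}_1{\cal E}_2$ has density $2K_0(2\sqrt u)$, with $K_0$ a Bessel function. So the multiplicity distribution at the rim is
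\begin{equation}\label{pk}
P_k\longrightarrow\int_0^\infty\! du\;2K_0(2\sqrt u)\,\frac{w^ke^{-w}}{k!},
\qquad w=\frac{e^{-x}\,u^{-\theta}}{\Gamma(1-\theta)^2}.
\end{equation}
Since $2K_0(2\sqrt u)\simeq\ln(1/u)$ at small $u$, it falls only like $k^{-1-1/\theta}\ln k$. Well inside the disc, where $\bar\Omega\to\infty$, the ratio $k/\bar\Omega$ has the limiting law of $Z_\vartheta$.

With a third independent exponential variable ${\cal E}_0$, the production probability at the rim becomes
\begin{equation}
1-P_0\to{\rm Prob}\,[\,\xi>x\,],\qquad
\xi=-\ln{\cal E}_0-\theta\ln{\cal E}_1-\theta\ln{\cal E}_2-2\ln\Gamma(1-\theta).
\end{equation}
The target thus behaves like a black disc of random radius $b_0+\xi/\kappa$. Because $\langle-\ln{\cal E}\rangle$ is Euler's constant $\gamma_E$,
\[
\langle\xi\rangle=(1+2\theta)\gamma_E-2\ln\Gamma(1-\theta).
\]

These limits may be integrated over $x$. Outside the rim, $1-P_0\le\bar\Omega\le Ce^{-cx}$, by (\ref{point}) applied at $b_0$. Inside it, (\ref{mean}) gives $\ln\bar\Omega\ge|x|/3-C$. Then (\ref{inner}) bounds $P_0$, and every fixed $P_k$, by a Gaussian in $x$. With $v_d$ the volume of the unit ball in $d$ dimensions, dominated convergence gives
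\[
\sigma_{SB}=v_db_0^d+d\,v_d\,b_0^{d-1}\,\frac{\langle\xi\rangle+o(1)}{\kappa}.
\]
Equivalently, $\sigma_{SB}=v_dR^d$ with $R=b_0+\langle\xi\rangle/\kappa+o(1)$. Restoring $\alpha'$,
\begin{equation}\label{radius}
\frac{R^2}{2\alpha'Y}=L-\frac d2\ln(2\pi Y)+(1+2\theta)\gamma_E-2\ln\big[\Gamma(1-\theta)\,\Gamma(1+\theta/2)\big]+o(1),
\end{equation}
where $Y=\ln(\alpha's/4)$ and $L=\ln(\sigma_0/l_s^d)$. The $x$ integral of (\ref{pk}) equals $1/k$ for $k\ge1$. So the cross section for exactly $k$ string balls, at fixed $k$, is
\begin{equation}\label{sk}
\sigma_k\simeq\frac{d\,v_d}{k}\,\alpha'Y\,R^{d-2}.
\end{equation}

Four comments are in order. (a) The leading growth $R^2\simeq2\alpha'YL$, and Eq.~(\ref{sk}), would also follow from the mean opacity of \cite{acv,ven}. The position and shape of the rim would not. The mean opacity gives $\gamma_E$ in place of $\langle\xi\rangle$. At the correspondence point it overestimates $\sigma_{SB}$ by $(\ln\pi-\gamma_E)\,\sigma_1\simeq0.57\,\sigma_1$, an amount that itself grows with $Y$.

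(b) By (\ref{P}), the $\ell$-th factorial moment of the multiplicity is $\langle\Omega^\ell\rangle$. At the rim,
\begin{equation}\label{mom}
\frac{\langle\Omega^\ell\rangle}{\bar\Omega^\ell}\longrightarrow
\bigg[\frac{\Gamma(1-\ell\theta)}{\Gamma(1-\theta)^\ell}\bigg]^2\qquad\text{for }\ell\theta<1 .
\end{equation}
The moments converge because (\ref{point}) and (ii) bound a slightly higher one. For $\ell\theta\ge1$ they diverge, by Fatou's lemma. The $\ell$-th moment therefore ceases to have a finite limit at $\sqrt s\sim M_sg_s^{-\ell/(\ell-1)}$. These thresholds accumulate at the lower end of the window (\ref{window}). The last of them, for the variance, is the correspondence point $M_s/g_s^2$, although no black hole entered the calculation.

(c) There are two checks. For $\ell=2$ the bracket in (\ref{mom}) is the ACV two-Reggeon vertex $\Gamma(1+q_1\!\cdot q_2)/\Gamma(1+q_1\!\cdot q_2/2)^2$, evaluated at the saddle point $q_1=q_2=i\beta$. Also, $\sum_kk\sigma_k=\int d^db\,\bar\Omega=\sigma_0$, as the cutting rules demand \cite{agk}. The tree-level formula thus survives in the window as an inclusive cross section.

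(d) In \cite{de} the partons are modelled by closed strings. If we do the same and restrict $b$ to the two transverse directions of a three-brane, the radial integration gives $\pi R^2$, with the same $R$. This replaces the constant $\sim l_s^2$ of that paper.

Below the window $\bar\Omega\ll1$, and (\ref{law}) with $\vartheta=0$ gives $1-P_0\simeq\bar\Omega$. Collecting the two regimes, we have
\begin{equation}
\sigma_{SB}\simeq
\begin{cases}
2\pi^2G_D\,\alpha's & \quad M_s\ll\sqrt s\lesssim M_s/g_s,\\[2pt]
v_dR^d & \quad \sqrt s\sim M_sg_s^{-a},\ \ 1<a\le2 .
\end{cases}
\end{equation}
At $a=2$ the radius is $R\simeq4l_s\ln(1/g_s)$. It agrees with the Schwarzschild radius only up to this logarithm.

{\bf Crossing the Disc:} The Poisson estimate for crossing the disc without making a string ball is $e^{-\bar\Omega}$, the exponential of a power of $s$. We now show that the true probability is much larger. For $|b|/R$ fixed and smaller than one,
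\begin{equation}\label{transp}
-\ln P_0(b)=\frac{R^2-b^2}{\alpha'}+o(Y^2).
\end{equation}
Rare configurations are known to control the black disc limit in QCD \cite{im}, and a cost of order $Y^2$ is familiar from the entropic repulsion of free fields \cite{bdg}. Here we can identify an optimal configuration and obtain the coefficient exactly. Fix a small $\tau>0$, and recall that $R^2\simeq2\theta Y^2$.

For the lower bound on $P_0$, let the first string open into a ring around the second. Since $d\ge3$, there are orthonormal vectors $e,e'$ perpendicular to $b$. Put $r^2=(2\theta+\tau)Y^2-b^2$, and require the lowest mode $(a_{11},\tilde a_{11})$ to lie within unit distance of $(re,re')$. This has probability $e^{-r^2-O(Y)}$.

Every point of this ring lies at squared distance $(2\theta+\tau)Y^2+O(Y)$ from the center of the second string. Averaging $F$ over all the other modes gives (\ref{mean}) at this distance, with $Y$ replaced by $Y-1$. The conditional mean of $\Omega$ is therefore $e^{-\tau Y/2+o(Y)}$, which vanishes. By Jensen's inequality, $P_0\ge e^{-r^2-O(Y)}$.

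For the upper bound we show that no other configuration is cheaper. Split $\omega=\omega^<+\omega^>$ into the modes with $j<j_0$ and $j\ge j_0$, where $j_0$ is a constant to be chosen. We have
\begin{equation}
\int_T|b+X_{\omega^<}|^2=b^2+\sum_{i}\sum_{j<j_0}\frac{a_{ij}^2+\tilde a_{ij}^2}{2j}\le b^2+\frac{|\omega^<|^2}{2}.
\end{equation}
The vector $\omega^<$ has a fixed number of components. So the left side exceeds $(2\theta-3\tau)Y^2$ with probability at most $\exp[b^2-(2\theta-3\tau)Y^2+O(\ln Y)]$.

Now fix any $\omega^<$ for which it does not. By Markov's inequality, $|b+X_{\omega^<}|^2\le(2\theta-2\tau)Y^2$ on a part of $T$ of area at least $\tau/2$. Cover the ball so defined by finitely many balls of radius $\lambda Y$, centered inside it. Then there are a center $b'$ and a region $B$ such that
\[
|b+X_{\omega^<}-b'|\le\lambda Y\ \text{ on }B,\qquad \ln\bar\Omega(b')\ge\tau Y-o(Y).
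\]
The area of $B$ is at least some $A>0$ that depends on $\tau$ and $\lambda$, but not on $j_0$.

Take the set ${\cal G}$ for this $b'$ and $B$. Discard from it the configurations $\omega_0$ with $|\omega_0^<|>\sqrt Y$, whose probability tends to zero. Apply (\ref{conc}), with radius $3Y$, to the projection of ${\cal G}$ on the high modes. Except with probability $C_Ae^{-9Y^2/4}$, we can write $\omega^>=\omega_0^>+\eta$ with $\omega_0\in{\cal G}$ and $|\eta|\le3Y$. Then $b+X_\omega=b'+X_{\omega_0}+h$, where
\[
h=(b+X_{\omega^<}-b')-X_{\omega_0^<}+X_\eta .
\]
By (\ref{high}),
\[
\|h\|\le\lambda Y+O(\sqrt Y)+3C_A\,j_0^{-\delta/2}\,Y .
\]
First choose $\lambda$ so that $C(2\lambda+4\lambda^2)\le\tau/2$, with the $C$ of (\ref{stab}). Then choose $j_0$ so that $\|h\|\le2\lambda Y$. Since $F\ge0$, Eq.~(\ref{stab}) gives $\Omega(b)\ge e^{\tau Y/3}$. Altogether,
\[
P_0\le e^{\,b^2-(2\theta-3\tau)Y^2+O(\ln Y)}+C_Ae^{-9Y^2/4}+\exp\big(-e^{\tau Y/3}\big).
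\]
The first term dominates, because $2\theta<9/4$. Letting $\tau\to0$ in the two bounds proves (\ref{transp}).

For a head-on collision at the correspondence point, (\ref{transp}) gives $P_0=\exp[-(16+o(1))\ln^2(1/g_s)]$. The Poisson value is $\exp(-g_s^{-2})$, up to logarithms in the exponent, and this has been compared with the factor $e^{-S_{BH}}$ set by the black hole entropy \cite{ven}. The comparison fails for $P_0$. We make no claim about the elastic amplitude, which is suppressed further by tidal excitation.

\begin{table}[tb]
\caption{String ball production for $M_s/g_s<\sqrt s\le M_s/g_s^2$.}
\label{table}
\begin{tabular}{lcc}
\hline
 & Mean opacity & Full operator\\
\hline
$\Omega/\bar\Omega$ at the rim & $1$ & $({\cal E}_1{\cal E}_2)^{-\theta}/\Gamma(1-\theta)^2$\\
Multiplicity at the rim & Poisson & tail $k^{-1-1/\theta}\ln k$\\
Shift $\kappa(R-b_0)$ & $\gamma_E$ & $(1+2\theta)\gamma_E-2\ln\Gamma(1-\theta)$\\
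$-\ln P_0$ at $b=0$ & $\ e^L/(2\pi Y)^{d/2}\ $ & $2YL$\\
\hline
\end{tabular}
\end{table}

{\bf Conclusions:} In the leading eikonal approximation, string ball production can be computed throughout the window between $M_s/g_s$ and $M_s/g_s^2$, with the zero-point motion of the strings included exactly. Table~\ref{table} shows what this changes. The fluctuations move the rim of the disc, give the multiplicity a power tail, and make the interior far more transparent.

The results have three limitations. They are asymptotic in $\ln(\alpha's)$, so they do not yet give collider event rates. We have not bounded corrections to the leading eikonal, such as graviton radiation or the sharing of energy among the string balls, and rare events may be especially sensitive to these. Finally, true brane partons are open strings. For them we expect the circle to be replaced by an interval, where the law of the chaos is also known \cite{rz}, but we have not carried out that calculation.

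\end{document}
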